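\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\vdelta}{\underline{\delta}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[The density binary Goldbach theorem]{A short proof of the density version of the binary Goldbach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of primes whose relative lower density in each reduced residue class is at least a fixed constant greater than $1/2$. Alsetri and Shao proved, using a transference principle, that $A+A$ contains almost all even integers. We give a short proof by inclusion-exclusion and the classical estimates for the exponential sum over all primes. It needs no restriction estimate, no Bohr sets and no dense model of $A$.
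\end{abstract}

\maketitle

\section{Introduction}

Write $\CP$ for the set of primes. Goldbach's conjecture predicts that $\CP+\CP$ contains every even integer from $4$ onwards. Shortly after Vinogradov proved his three primes theorem, Estermann \cite{Estermann}, and independently Chudakov and van der Corput, showed that the exceptions have density zero (see \cite[Chapter 3]{Vaughan}). We are concerned with what remains of this result when both summands must lie in a given set $A\subset\CP$.

The size of $A$ in a reduced residue class $b\pmod W$ is measured by
$$ \vdelta(A;W,b)=\liminf_{N\to\infty}\frac{|\{p\in A: p\le N,\ p\equiv b \pmod W\}|}{|\{p\in \CP: p\le N,\ p\equiv b \pmod W\}|}, $$
and we abbreviate $\vdelta(A;1,1)$ to $\vdelta(A)$. With three or more summands, a suitable lower bound on $\vdelta(A)$ is enough to represent all large integers of the right parity; see Li and Pan \cite{LiPan}, Shao \cite{Shao}, and Lacey, Mousavi, Rahimi and Vempati \cite{LMRV}. With two summands, Matom\"aki \cite{Matomaki} found a lower bound for the density of $A+A$ which is asymptotically sharp as $\vdelta(A)\to0$. At the other extreme, Alsetri and Shao \cite{AS} observed that local obstructions persist as $\vdelta(A)\to1$.

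\begin{theorem}[Alsetri--Shao]\label{thm-example}
There are sets $A\subset\CP$ with $\vdelta(A)$ arbitrarily close to $1$ for which the even positive integers outside $A+A$ have positive lower density.
\end{theorem}

Their main theorem says that it is enough for $A$ to hold a uniform majority in all residue classes.

\begin{theorem}[Alsetri--Shao]\label{thm-main}
Let $A\subset\CP$ and $\delta>0$. Suppose that $\vdelta(A;W,b)\ge 1/2+\delta$ for every modulus $W$ and every $b$ coprime to $W$. Then the even positive integers outside $A+A$ have density zero.
\end{theorem}

The constant $1/2$ cannot be lowered \cite[Remark 1.3]{AS}. The proof in \cite{AS} follows Green's transference method \cite{Green}. One passes to residue classes, embeds them in a cyclic group, and smooths $A$ over Bohr sets to obtain bounded functions. One then solves the problem for these functions and transfers the solution back to $A$. This requires both the Fourier decay of the primes and Green's restriction theorem for them \cite[Lemmas 6.2 and 6.6]{Green}.

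We give a direct proof of Theorem \ref{thm-main}. Attach the sign $+1$ to the primes in $A$ and the sign $-1$ to the other primes. If $n\notin A+A$, then the two signs in any representation $n=p_1+p_2$ have sum at most $0$. By symmetry, the sign of $p_1$ is then at most $0$ on average over these representations. The set $A$ now enters through one variable only, while $p_2$ runs over \emph{all} primes. For most $n$ we can therefore let $p_2$ run instead over the integers coprime to a large fixed $W$, and the hypothesis on $A$ makes the average sign positive.

Besides the prime number theorem in progressions, we quote only the major and minor arc estimates \eqref{eq:major} and \eqref{eq:vinogradov} for the exponential sum over all primes. These are the inputs to the textbook proof of the special case $A=\CP$, which we do not assume.

The ingredients have precedents. The sign argument is a case of the vector sieve inequality of Br\"udern and Fouvry \cite{BF}, which Harman \cite[Chapter 10]{Harman} applied to Goldbach numbers in short intervals. Inclusion-exclusion also appears in \cite{AS}, for sets of residues and for the bounded functions just mentioned. Replacing one prime variable by an explicit model is a known form of the circle method; see \cite[Chapter 19]{IK} and Grimmelt \cite{Grimmelt}. Proposition \ref{prop:mean} is a version of the well-known $U^2$-uniformity of the primes (see \cite{GreenTao,TT} for much stronger results), and we prove it in full. Our contribution is the observation that applying inclusion-exclusion to the primes themselves makes transference unnecessary.

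Section \ref{sec2} contains the computations with residue classes, including a proof of Theorem \ref{thm-example}. Section \ref{sec3} compares the primes with the integers coprime to $W$, and Section \ref{sec4} deduces Theorem \ref{thm-main}.

\section{Local results}\label{sec2}

From now on $z\ge2$ is a parameter, $W=\prod_{p\le z}p$, and $\Z_q^*$ denotes the set of reduced residues modulo $q$. Given $A\subset\CP$, define three functions on the positive integers by
$$ \nu(n)=1_{\CP}(n)\log n,\qquad \lambda(n)=\frac{W}{\varphi(W)}1_{(n,W)=1},\qquad f(n)=(2\cdot1_A(n)-1)\,\nu(n). $$
Only $\lambda$ depends on $z$. Convolution is additive: $g*h(n)=\sum_{1\le m<n}g(m)h(n-m)$.

\begin{lemma}\label{lem:local}
Fix $z\geq 2$ and $\delta>0$, and suppose that $\vdelta(A;W,b)\ge1/2+\delta$ for all $b\in\Z_W^*$. Then $f*\lambda(n)\ge\delta n$ for all sufficiently large even $n$.
\end{lemma}

\begin{proof}
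The prime number theorem gives $\sum_{p<n}(\log n-\log p)=o(n)$. Hence, by the hypothesis and the prime number theorem in progressions, each $b\in\Z_W^*$ satisfies
$$ \sum_{\substack{p<n\\ p\equiv b\ (W)}}f(p)=\log n\sum_{\substack{p<n\\ p\equiv b\ (W)}}(2\cdot 1_A(p)-1)+o(n)\ge(2\delta-o(1))\frac{n}{\varphi(W)}. $$
Sum this over $b$ in $X=\{b\in\Z_W^*:n-b\in\Z_W^*\}$. The primes dividing $W$ contribute $O_z(1)$ to $f*\lambda(n)$, so
$$ f*\lambda(n)\ge(2\delta-o(1))\frac{W|X|}{\varphi(W)^2}\,n-O_z(1). $$
As $n$ is even, the Chinese remainder theorem gives $|X|\ge\prod_{2<p\le z}(p-2)$. The lemma follows, since
\[ \frac{W|X|}{\varphi(W)^2}\ge2\prod_{2<p\le z}\Big(1-\frac1{(p-1)^2}\Big)\ge2\prod_{k\ge2}\Big(1-\frac1{k^2}\Big)=1. \qedhere \]
\end{proof}

The set $X$ may be a small part of $\Z_W^*$, and this is the reason for Theorem \ref{thm-example}. That theorem is not used later, but we include a proof for completeness. The set below is essentially one considered in \cite[Section 4]{LiPan}, and is a variant of the example in \cite{AS}.

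\begin{proof}[Proof of Theorem \ref{thm-example}]
Let $m=W/2$ and $A=\{p\in\CP:p>z,\ (p-1,m)>1\}$. Then $\vdelta(A)=1-\prod_{2<p\le z}\frac{p-2}{p-1}$, which tends to $1$ as $z\to\infty$. If $p_1\in A$ and $p_1+p_2\equiv1\pmod m$, then $(p_2,m)>1$, and so $p_2\notin A$. Thus $A+A$ avoids the class $m+1\pmod{2m}$, which consists of even integers.
\end{proof}

\section{A mean value estimate}\label{sec3}

Let $N$ be a large integer and $e(x)=e^{2\pi ix}$. For a function $g$ on the positive integers, put
$$ \wh g(\alpha)=\sum_{n\le N}g(n)e(n\alpha),\qquad \|\wh g\|_r=\Big(\int_0^1|\wh g(\alpha)|^r\,d\alpha\Big)^{1/r}. $$
All implied constants in the rest of the paper are absolute. The set $A$ plays no role in this section.

\begin{proposition}\label{prop:mean}
If $N$ is sufficiently large in terms of $z$, then
$$ \|\wh\nu-\wh\lambda\|_4^4\ll N^3/z\qquad\text{and}\qquad\|\wh\nu\|_4^4\ll N^3. $$
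\end{proposition}

Set $L=\log N$, $Q=L^{10}$ and $T(\beta)=\sum_{n\le N}e(n\beta)$. Writing $\|\beta\|$ for the distance from $\beta$ to $\Z$, we have $|T(\beta)|\le\min(N,\|\beta\|^{-1})$ and $\|T\|_4^4\le N^2\|T\|_2^2=N^3$. The major arcs
$$ \FM(q,a)=\{\alpha\in\R/\Z:\|\alpha-a/q\|\le Q/N\}\qquad(q\le Q,\ a\in\Z_q^*) $$
are disjoint for large $N$. We quote two classical estimates. The first \cite[Lemma 3.1]{Vaughan} is a consequence of the Siegel--Walfisz theorem: for some constant $c>0$,
\begin{equation}\label{eq:major}
\wh\nu(\alpha)=\frac{\mu(q)}{\varphi(q)}T(\alpha-a/q)+O\big(N\exp(-c\sqrt L)\big)\qquad(\alpha\in\FM(q,a)).
\end{equation}
The second \cite[Theorem 3.1]{Vaughan} is Vinogradov's bound: if $(a,q)=1$, $q\le N$ and $|\alpha-a/q|\le q^{-2}$, then
\begin{equation}\label{eq:vinogradov}
\wh\nu(\alpha)\ll L^4\big(Nq^{-1/2}+N^{4/5}+N^{1/2}q^{1/2}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
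We may assume that $L\ge\max(W,z)$. By Dirichlet's approximation theorem, for every $\alpha$ there is a reduced fraction $a/q$ with $q\le N/Q$ and $|\alpha-a/q|\le Q/(qN)$. If $\alpha$ lies on no major arc, then $q>Q$, and \eqref{eq:vinogradov} gives
\begin{equation}\label{eq:minor}
\wh\nu(\alpha)\ll N/L.
\end{equation}

Next we compute $\wh\lambda$. Expanding the product and using the Chinese remainder theorem, we have
$$ \lambda(n)=\prod_{p\le z}\Big(1-\frac1{p-1}\sum_{a=1}^{p-1}e(-an/p)\Big)=\sum_{q\mid W}\sum_{a\in\Z_q^*}\frac{\mu(q)}{\varphi(q)}e(-an/q), $$
and therefore
\begin{equation}\label{eq:model}
\wh\lambda(\alpha)=\sum_{q\mid W}\sum_{a\in\Z_q^*}\frac{\mu(q)}{\varphi(q)}T(\alpha-a/q).
\end{equation}
This sum has $W\le L$ terms. Each of them equals the main term of \eqref{eq:major} on its own arc $\FM(q,a)$, and has absolute value at most $N/Q$ off that arc.

Put $G=\wh\nu-\wh\lambda$. By \eqref{eq:major}, \eqref{eq:minor} and \eqref{eq:model} we have $G=H+O(N/L)$ everywhere, where
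$$ H(\alpha)=\begin{cases}\dfrac{\mu(q)}{\varphi(q)}T(\alpha-a/q)&\text{if $\alpha$ lies on a major arc $\FM(q,a)$ with $q\nmid W$,}\\[2mm] 0&\text{otherwise.}\end{cases} $$
At each point either $|G|\le2|H|$ or $|G|\le 2|G-H|\ll N/L$, so
$$ \|G\|_4^4\ll\|H\|_4^4+(N/L)^2\|G\|_2^2. $$
A squarefree $q$ that does not divide $W$ must exceed $z$. Since $\varphi(q)\gg q^{2/3}$, it follows that
$$ \|H\|_4^4\le\sum_{q>z}\varphi(q)\cdot\frac{\|T\|_4^4}{\varphi(q)^4}\ll N^3\sum_{q>z}\frac1{q^2}\ll\frac{N^3}{z}. $$
Also $0\le\nu,\lambda\le L$ on $[1,N]$, so Parseval's identity gives
$$ \|G\|_2^2\le L\sum_{n\le N}(\nu(n)+\lambda(n))\ll NL. $$
Hence $\|G\|_4^4\ll N^3/z+N^3/L\ll N^3/z$, which is the first estimate.

The second follows from the case $z=2$ of the first and the triangle inequality. Indeed, in that case $0\le\lambda\le2$, so that $\|\wh\lambda\|_4^4\le(2N)^2\|\wh\lambda\|_2^2\ll N^3$.
\end{proof}

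\section{Binary Goldbach by inclusion-exclusion}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $E$ be the set of even positive integers outside $A+A$. If $n\in E$, then in each representation $n=p_1+p_2$ at most one of the primes lies in $A$. By the symmetry between $p_1$ and $p_2$,
\begin{equation}\label{eq:sign}
f*\nu(n)=\sum_{p_1+p_2=n}\big(1_A(p_1)+1_A(p_2)-1\big)\log p_1\log p_2\le0.
\end{equation}
Fix $z\ge2$. Subtracting \eqref{eq:sign} from the bound in Lemma \ref{lem:local}, we obtain
\begin{equation}\label{eq:large}
f*(\lambda-\nu)(n)\ge\delta n\qquad\text{for all sufficiently large }n\in E.
\end{equation}

On the other hand, this convolution is small in mean square. Let $N$ be large. Since $|f|\le\nu$, orthogonality gives
$$ \|\wh f\|_4^4=\sum_{\substack{n_1,\dots,n_4\le N\\ n_1+n_2=n_3+n_4}}f(n_1)f(n_2)f(n_3)f(n_4)\le\|\wh\nu\|_4^4. $$
For $n\le N$, the coefficient of $e(n\alpha)$ in $\wh f\cdot(\wh\lambda-\wh\nu)$ is $f*(\lambda-\nu)(n)$. So Parseval's identity, the Cauchy--Schwarz inequality and Proposition \ref{prop:mean} yield
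$$ \sum_{n\le N}|f*(\lambda-\nu)(n)|^2\le\|\wh f\cdot(\wh\lambda-\wh\nu)\|_2^2\le\|\wh\nu\|_4^2\,\|\wh\lambda-\wh\nu\|_4^2\ll\frac{N^3}{\sqrt z}. $$
By \eqref{eq:large}, each $n\in E\cap(N/2,N]$ contributes at least $(\delta N/2)^2$ to the left-hand side. Thus
\begin{equation}\label{eq:final}
\limsup_{N\to\infty}\frac{|E\cap(N/2,N]|}{N}\ll\frac1{\delta^2\sqrt z}.
\end{equation}
Letting $z\to\infty$ shows that $|E\cap(N/2,N]|=o(N)$. Summing over dyadic intervals, we conclude that $E$ has density zero.
\end{proof}

\begin{remark}
The proof of \eqref{eq:final} uses the hypothesis only for the single modulus $W=\prod_{p\le z}p$. Under this weaker assumption, $E$ therefore has upper density $O(\delta^{-2}z^{-1/2})$.
\end{remark}

\end{document}
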